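\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the Lin--Martin formula for three-way prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1$, $a_2$, $a_3$ be three reduced residue classes modulo~$q$ with a common square. Under the usual hypotheses on zeros of Dirichlet $L$-functions, Lin and Martin showed that the logarithmic density of the ordering $\pi(x;q,a_1)>\pi(x;q,a_2)>\pi(x;q,a_3)$ is given by an arctangent, up to an error that decays like a power of~$q$. We give a short proof of their theorem, with both of its error terms. The analysis rests on one inequality between characteristic functions that holds on the whole real line and can be integrated exactly.
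\end{abstract}

\maketitle

\section{Introduction}

Comparative prime number theory asks how often the counting functions $\pi(x;q,a)$ of primes in different reduced residue classes modulo~$q$ stand in a prescribed order. For three classes, the frequency is measured by the logarithmic density
\[
\delta_{q;a_1,a_2,a_3} = \lim_{x\to\infty} \frac1{\log x} \int\limits_{\substack{2\le t\le x \\ \pi(t;q,a_1) > \pi(t;q,a_2) > \pi(t;q,a_3)}} \frac{dt}t.
\]
Rubinstein and Sarnak~\cite{RS} proved that this limit exists under two hypotheses on the Dirichlet $L$-functions modulo~$q$:
\begin{itemize}
\item GRH: their nontrivial zeros all have the form $\frac12+i\gamma$ with $\gamma$ real;
\item LI: the ordinates $\gamma\ge0$ of these zeros, listed with multiplicity, satisfy no nontrivial linear relation over~$\mathbb Q$.
\end{itemize}
Asymptotic formulas for such densities as $q\to\infty$ were obtained by Fiorilli and Martin~\cite{FiM} for two contestants, by Lamzouri~\cite{Lam} for three or more, and by Harper and Lamzouri~\cite{HL} for a growing number of contestants.

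This paper concerns the races among distinct reduced residues that satisfy
\begin{equation} \label{squares}
a_1^2 \equiv a_2^2 \equiv a_3^2 \pmod q.
\end{equation}
Martin~\cite{Mar} studied the cases $q=8$ and $q=12$, and Lin and Martin~\cite{LM} found a very accurate formula for general~$q$. Its statement uses the following notation.

\begin{definition} \label{H def}
Let $H_0$ be the set of characters $\chi$ modulo~$q$ with $\chi(a_1)=\chi(a_2)=\chi(a_3)$. For $j\in\{1,2,3\}$, let $H_j$ be the set of characters with $\chi(a_k)=-\chi(a_j)$ for both indices $k\ne j$.
\end{definition}

\begin{definition} \label{V def}
For $j\in\{1,2,3\}$, put
\[
V_j = 32 \sum_{\chi\in H_j} \sum_{\substack{\gamma>0 \\ L(1/2+i\gamma,\chi)=0}} \frac1{\frac14+\gamma^2}.
\]
\end{definition}

Our purpose is to give a new proof of the following result, which is~\cite[Theorem~1.5]{LM}.

\begin{theorem}[Lin and Martin] \label{main theorem}
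Assume GRH and LI. Uniformly over distinct reduced residues $a_1$, $a_2$, $a_3$ modulo~$q$ that satisfy~\eqref{squares}, we have
\[
\delta_{q;a_1,a_2,a_3} = \frac1{2\pi} \arctan \frac{\sqrt{V_1V_2+V_1V_3+V_2V_3}}{V_2} + O_\ep(q^{-1/2+\ep}).
\]
When the three residues are all squares or all nonsquares modulo~$q$, the same formula holds with error term $O\big(1/(\phi(q)\log q)\big)$.
\end{theorem}

The only earlier proof of this theorem that we know is the original one. Lin and Martin observed that~\eqref{squares} turns the race into a comparison of three independent random variables, which can be replaced one at a time by normal variables. We keep both of these ideas. Most of their work, in~\cite[Sections~4--7]{LM}, goes into bounding the cost of a replacement. They estimate each characteristic function in three ranges and its second derivative in four, using Bessel function inequalities checked by computer and an explicit count of zeros, and they deduce an $L^1$ bound for a difference of density functions.

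Two observations remove that work. First, when two contestants are held fixed, the ordering confines the third to an \emph{interval}. Probabilities of intervals can be read directly from the characteristic function, so its derivatives are not needed. Second, the Bessel function $J_0(x)$ and its Gaussian approximation $e^{-x^2/4}$ have the common majorant $(1+x^2)^{-1/4}$, and a product of dilates of this majorant is bounded by a single power of it. This gives an estimate valid at all frequencies (Proposition~\ref{char prop}), which depends on the zeros only through the variance.

The tools are not new individually. The majorant for $J_0$ appears in work of Bhattacharya and Volkov on random walks~\cite[Appendix, Claim~2]{BV}; we include a short proof. Products of the same shape are bounded through concavity by Bobkov, Naumov, and Ulyanov~\cite[Lemma~3]{BNU} in their study of chi-square sums. Comparing distribution functions by Fourier inversion is the classical method of Berry and Esseen (see~\cite{Ess}), and inversion formulas were applied to prime number races in~\cite{FeM,FiM,RS}.

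Section~\ref{background section} lists the results that we quote, none of which comes from~\cite{LM}. In Section~\ref{independent section} we pass to independent random variables and bound their variances from below. We prove the inequality for characteristic functions in Section~\ref{Bessel section} and integrate it in Section~\ref{probability section}. Theorem~\ref{main theorem} follows in Section~\ref{proof section}, and Section~\ref{discussion section} comments on the scope of the argument.

\section{Background information} \label{background section}

We start from the standard probabilistic model for prime number races.

\begin{definition} \label{model def}
For a reduced residue $a$, let $c_q(a) = -1+\#\{b \bmod q\colon b^2\equiv a \pmod q\}$. For a nonprincipal character $\chi$ modulo~$q$, let
\[
Z_\chi = \sum_{\substack{\gamma>0 \\ L(1/2+i\gamma,\chi)=0}} \frac{Z_{\chi,\gamma}}{\sqrt{\frac14+\gamma^2}},
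\]
where all the $Z_{\chi,\gamma}$ are independent and uniformly distributed on the unit circle. The coefficients are square-summable, so the series converges in mean square in any order.
\end{definition}

The next proposition is due to Rubinstein and Sarnak~\cite{RS}; it is stated in this form in~\cite[Section~2]{HL}.

\begin{proposition} \label{RS prop}
Assume GRH and LI. For any distinct reduced residues $a_1$, $a_2$, $a_3$ modulo~$q$, we have $\delta_{q;a_1,a_2,a_3} = \Pr(E_1>E_2>E_3)$, where
\[
E_j = -c_q(a_j) + 2\Re \sum_{\chi\ne\chi_0} \chi(a_j) Z_\chi.
\]
\end{proposition}

Everything else that we quote is textbook material. The function $c_q$ is constant on the squares and constant on the nonsquares, and we have $c_q(a)\ll_\ep q^\ep$ and $\phi(q)\gg_\ep q^{1-\ep}$. If $\chi$ is nonprincipal with conductor~$q^*$, and $T\ge2$, then the number of nontrivial zeros of $L(s,\chi)$ with $|\gamma|\le T$ is
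\begin{equation} \label{zero count}
N(T,\chi) = \frac T\pi \log\frac{q^*T}{2\pi e} + O\big(\log (q^*T)\big),
\end{equation}
with an absolute implied constant~\cite[Chapter~16]{Dav}. If $\theta$ is uniform on $[0,2\pi]$, then the characteristic function of $\cos\theta$ is the Bessel function $J_0(x)=\E\cos(x\cos\theta)$, and by~\cite[Theorem~7.31.2]{Sz},
\begin{equation} \label{Bessel decay}
J_0(x)^2 \le \frac2{\pi|x|} \qquad\text{for real } x\ne0.
\end{equation}
Finally, a random variable $X$ whose characteristic function $\Phi$ is integrable has a density, and
\begin{equation} \label{inversion}
\Pr(u<X<v) = \frac1{2\pi} \int_{-\infty}^\infty \frac{e^{-itu}-e^{-itv}}{it}\, \Phi(t)\,dt \qquad\text{for real } u<v.
\end{equation}

\section{Special three-way races and independent random variables} \label{independent section}

From now on $a_1$, $a_2$, $a_3$ are distinct reduced residues satisfying~\eqref{squares}. The first two results of this section are the reduction of Lin and Martin~\cite[Section~3]{LM}, carried out directly on the random model.

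\begin{lemma} \label{partition lemma}
Every character modulo~$q$ lies in exactly one of $H_0$, $H_1$, $H_2$, $H_3$, and each of these sets has $\phi(q)/4$ elements.
\end{lemma}

\begin{proof}
The residues $g=a_2a_1^{-1}$ and $h=a_3a_1^{-1}$ are distinct and of order~$2$, so they generate a Klein four-group. Each character of this subgroup extends to exactly $\phi(q)/4$ characters modulo~$q$. The four possibilities $(\chi(g),\chi(h)) = (1,1)$, $(-1,-1)$, $(-1,1)$, $(1,-1)$ describe $H_0$, $H_1$, $H_2$, $H_3$, respectively.
\end{proof}

\begin{definition} \label{X def}
For $j\in\{1,2,3\}$, put $\mu_j = \frac18\big(c_q(a_2)-c_q(a_j)\big)$ and $S_j=V_j/128$, and let
\[
X_j = \frac12 \Re \sum_{\chi\in H_j} \chi(a_j)Z_\chi = \sum_{\chi\in H_j} \sum_{\substack{\gamma>0 \\ L(1/2+i\gamma,\chi)=0}} \frac{\Re\big(\chi(a_j)Z_{\chi,\gamma}\big)}{\sqrt{1+4\gamma^2}}.
\]
\end{definition}

Each $\chi(a_j)Z_{\chi,\gamma}$ is again uniform on the unit circle. Hence $X_j$ has the form
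\begin{equation} \label{general sum}
X = \sum_n r_n\cos\theta_n, \qquad 0\le r_n\le1, \qquad S=\sum_n r_n^2<\infty,
\end{equation}
with the $\theta_n$ independent and uniform on $[0,2\pi]$, and with $S=S_j$. The variance of such a sum is~$S/2$.

\begin{proposition} \label{independent prop}
Assume GRH and LI. The variables $X_1$, $X_2$, $X_3$ are independent, and
\[
\delta_{q;a_1,a_2,a_3} = \Pr(X_1+\mu_1 > X_2+\mu_2 > X_3+\mu_3).
\]
\end{proposition}

\begin{proof}
Independence holds because the $H_j$ are disjoint. By Lemma~\ref{partition lemma}, every $\chi$ takes some value $\omega_\chi$ on at least two of $a_1$, $a_2$, $a_3$. The difference $\chi(a_j)-\omega_\chi$ equals $2\chi(a_j)$ if $\chi\in H_j$ and vanishes otherwise. Therefore
\[
E_j = 8(X_j+\mu_j) - c_q(a_2) + 2\Re\sum_{\chi\ne\chi_0} \omega_\chi Z_\chi.
\]
The last two terms do not depend on~$j$, so the formula follows from Proposition~\ref{RS prop}.
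\end{proof}

The only further arithmetic input is a lower bound for the variances.

\begin{lemma} \label{variance lemma}
Assume GRH and LI. For $j\in\{1,2,3\}$ and all sufficiently large~$q$, we have $S_j\gg\phi(q)\log q$.
\end{lemma}

\begin{proof}
By~\eqref{zero count}, we can fix an absolute constant $T$ so large that $N(T,\chi)\ge\log q^*$ for every nonprincipal~$\chi$. The set $H_j$ is closed under conjugation, the zeros of $L(s,\overline\chi)$ are the conjugates of those of $L(s,\chi)$, and LI excludes $\gamma=0$. So exactly half of the zeros counted by $\sum_{\chi\in H_j}N(T,\chi)$ have $\gamma>0$, and
\[
S_j \ge \frac1{2(1+4T^2)} \sum_{\chi\in H_j} N(T,\chi) \gg \sum_{\chi\in H_j}\log q^*.
\]
At most $\sum_{d\le q^{1/3}}\phi(d)\le q^{2/3}$ characters modulo~$q$ have $q^*\le q^{1/3}$. The last sum is therefore at least $\big(\frac14\phi(q)-q^{2/3}\big)\cdot\frac13\log q$, which is $\gg\phi(q)\log q$ for large~$q$.
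\end{proof}

\section{Bessel functions and a global bound for characteristic functions} \label{Bessel section}

In this section we compare the characteristic function of an arbitrary sum~\eqref{general sum} with that of a normal variable of the same variance. We begin with a single summand.

\begin{lemma} \label{Bessel lemma}
For every real $x$,
\[
\big|J_0(x)-e^{-x^2/4}\big| \le \frac{x^4}{32}
\qquad\text{and}\qquad
\max\big\{|J_0(x)|,\,e^{-x^2/4}\big\} \le (1+x^2)^{-1/4}.
\]
\end{lemma}

\begin{proof}
Put $y=x\cos\theta$ in the inequalities $1-y^2/2\le\cos y\le1-y^2/2+y^4/24$ and average over~$\theta$. Since $\E\cos^2\theta=\frac12$ and $\E\cos^4\theta=\frac38$, we obtain
\begin{equation} \label{Taylor}
1-\frac{x^2}4 \le J_0(x) \le 1-\frac{x^2}4+\frac{x^4}{64} = \Big(1-\frac{x^2}8\Big)^2.
\end{equation}
Thus $J_0(x)$ lies between $1-x^2/4$ and $1-x^2/4+x^4/32$. So does $e^{-x^2/4}$, which proves the first assertion.

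For the second, note that $e^{-x^2/4}\le(1+x^2)^{-1/4}$ because $e^{x^2}\ge1+x^2$. If $|x|\le2$, then~\eqref{Taylor} gives $0\le J_0(x)\le(1-x^2/8)^2\le e^{-x^2/4}$. If $|x|\ge2$, then~\eqref{Bessel decay} gives $J_0(x)^4\le1/(2x^2)\le1/(1+x^2)$.
\end{proof}

\begin{proposition} \label{char prop}
Let $X$ be as in~\eqref{general sum}, and let $\Phi$ be its characteristic function. For every real~$t$, we have $|\Phi(t)|\le(1+t^2)^{-S/4}$ and
\[
\big|\Phi(t)-e^{-St^2/4}\big| \le \frac{St^4}{32}\,(1+t^2)^{-(S-1)/4}.
\]
\end{proposition}

\begin{proof}
The partial sums of $X$ converge in mean square, so their characteristic functions converge pointwise to~$\Phi$. We may therefore assume that the sum has finitely many terms, say~$N$. Put $\alpha_n=J_0(r_nt)$ and $\beta_n=e^{-r_n^2t^2/4}$, so that $\Phi(t)=\prod_n\alpha_n$ and $e^{-St^2/4}=\prod_n\beta_n$.

Since $r_n^2\le1$, Bernoulli's inequality gives $(1+t^2)^{r_n^2}\le1+r_n^2t^2$. Hence, by Lemma~\ref{Bessel lemma},
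\[
\max\{|\alpha_n|,\beta_n\} \le (1+t^2)^{-r_n^2/4}
\qquad\text{and}\qquad
|\alpha_n-\beta_n| \le \frac{r_n^4t^4}{32}.
\]
Multiplying the first of these bounds over~$n$ gives the bound for $|\Phi(t)|$. Using both, we get
\[
\big|\Phi(t)-e^{-St^2/4}\big| = \bigg| \sum_{n=1}^N \alpha_1\cdots\alpha_{n-1}(\alpha_n-\beta_n)\beta_{n+1}\cdots\beta_N \bigg| \le \sum_{n=1}^N \frac{r_n^4t^4}{32}\,(1+t^2)^{-(S-r_n^2)/4}.
\]
The proposition follows because $S-r_n^2\ge S-1$ and $\sum_n r_n^4\le S$.
\end{proof}

\section{Comparison of probabilities} \label{probability section}

We now integrate Proposition~\ref{char prop}. Allowing a shift~$\mu$ at this stage lets us treat both assertions of Theorem~\ref{main theorem} together.

\begin{lemma} \label{interval lemma}
Let $X$ be as in~\eqref{general sum} with $S\ge13$, and let $Y$ be normal with mean~$0$ and variance~$S/2$. For every real~$\mu$ and every open interval~$I$, bounded or not,
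\[
\big|\Pr(X+\mu\in I)-\Pr(Y\in I)\big| \le \frac1S + \frac{|\mu|}{\sqrt{\pi S}}.
\]
\end{lemma}

\begin{proof}
By passing to a limit, we may assume that $I=(u,v)$ is bounded. Proposition~\ref{char prop} shows that $\Phi$ is integrable, so~\eqref{inversion} applies to both $X$ and~$Y$ on the interval $(u-\mu,v-\mu)$. Its kernel is at most $2/|t|$ in absolute value, and so
\begin{align*}
\big|\Pr(X+\mu\in I)-\Pr(Y+\mu\in I)\big| &\le \frac1\pi \int_{-\infty}^\infty \big|\Phi(t)-e^{-St^2/4}\big|\,\frac{dt}{|t|} \\
&\le \frac S{16\pi} \int_0^\infty \frac{t^3\,dt}{(1+t^2)^{(S-1)/4}} = \frac S{2\pi(S-5)(S-9)} \le \frac1S.
\end{align*}
Here the integral is evaluated by substituting $w=1+t^2$, and the last step uses $(S-5)(S-9)\ge\frac{32}{169}S^2$ for $S\ge13$.

The density $f$ of $Y$ takes values in $[0,1/\sqrt{\pi S}]$, and the derivative of $\Pr(Y+\mu\in I)$ with respect to~$\mu$ is $f(u-\mu)-f(v-\mu)$. Hence $|\Pr(Y+\mu\in I)-\Pr(Y\in I)|\le|\mu|/\sqrt{\pi S}$.
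\end{proof}

\begin{definition} \label{Y def}
Let $G=(G_1,G_2,G_3)$ be a standard normal vector in~$\R^3$, independent of $(X_1,X_2,X_3)$. Put $Y_j=\frac1{16}\sqrt{V_j}\,G_j$, which has variance $V_j/256=S_j/2$.
\end{definition}

\begin{proposition} \label{swap prop}
If $S_1,S_2,S_3\ge13$, then
\[
\big|\Pr(X_1+\mu_1>X_2+\mu_2>X_3+\mu_3)-\Pr(Y_1>Y_2>Y_3)\big| \le \sum_{j=1}^3 \bigg( \frac1{S_j}+\frac{|\mu_j|}{\sqrt{\pi S_j}} \bigg).
\]
\end{proposition}

\begin{proof}
Replace $X_j+\mu_j$ by $Y_j$ for $j=1,2,3$ in turn. At step~$j$, condition on the other two entries, which are independent of $(X_j,Y_j)$. The three entries are then in decreasing order exactly when the $j$th lies in a certain open interval, possibly empty or unbounded. By Lemma~\ref{interval lemma}, this step changes the conditional probability, and hence the probability, by at most $1/S_j+|\mu_j|/\sqrt{\pi S_j}$.
\end{proof}

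\section{Proof of the main theorem} \label{proof section}

It remains to compute the normal probability. The result is a form of Sheppard's orthant formula~\cite{She}, and we recall the usual geometric argument.

\begin{lemma} \label{angle lemma}
We have
\[
\Pr(Y_1>Y_2>Y_3) = \frac1{2\pi}\arctan\frac{\sqrt{V_1V_2+V_1V_3+V_2V_3}}{V_2}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf u=(\sqrt{V_1},-\sqrt{V_2},0)$ and $\mathbf v=(0,-\sqrt{V_2},\sqrt{V_3})$, and let $\psi$ be the angle between them. The event in question is $G\cdot\mathbf u>0>G\cdot\mathbf v$. It says that the projection of $G$ onto the plane spanned by $\mathbf u$ and $\mathbf v$ lies in a sector of angle~$\psi$. The distribution of this projection is invariant under rotation, so the probability is $\psi/(2\pi)$. Finally, $\tan\psi=|\mathbf u\times\mathbf v|/(\mathbf u\cdot\mathbf v)$, where $\mathbf u\cdot\mathbf v=V_2>0$ and
\[
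|\mathbf u\times\mathbf v|^2=(V_1+V_2)(V_2+V_3)-V_2^2=V_1V_2+V_1V_3+V_2V_3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
The density and the main term both lie in $[0,1]$, so we may assume that $q$ is large. Lemma~\ref{variance lemma} then gives $S_j\gg\phi(q)\log q$, and in particular $S_j\ge13$. By Propositions~\ref{independent prop} and~\ref{swap prop} and Lemma~\ref{angle lemma},
\begin{equation} \label{explicit}
\bigg| \delta_{q;a_1,a_2,a_3} - \frac1{2\pi}\arctan\frac{\sqrt{V_1V_2+V_1V_3+V_2V_3}}{V_2} \bigg| \le \sum_{j=1}^3 \bigg( \frac1{S_j}+\frac{|\mu_j|}{\sqrt{\pi S_j}} \bigg).
\end{equation}
Since $\mu_j\ll_\ep q^\ep$ and $\phi(q)\gg_\ep q^{1-\ep}$ for every $\ep>0$, the right-hand side is $O_\ep(q^{-1/2+\ep})$. If the $a_j$ are all squares or all nonsquares, then every $\mu_j$ vanishes, and the right-hand side is $O\big(1/(\phi(q)\log q)\big)$.
\end{proof}

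\section{Discussion} \label{discussion section}

The proof gives explicit constants in terms of the variances. Under GRH and LI, inequality~\eqref{explicit} holds whenever every $V_j$ is at least $128\cdot13=1664$. For three squares or three nonsquares, it bounds the error in Theorem~\ref{main theorem} by $128(V_1^{-1}+V_2^{-1}+V_3^{-1})$.

The ordinary Berry--Esseen theorem would give only $O(S^{-1/2})$ in place of $1/S$ in Lemma~\ref{interval lemma}, which is not enough for the second assertion of the theorem. It is well known that a vanishing third moment, together with some smoothness, yields the faster rate; see~\cite{Joh} for a recent treatment. The two inequalities of Lemma~\ref{Bessel lemma} express exactly these two properties. The particular shape of the majorant is what allows infinitely many weights $r_n$ of different sizes to be handled at once.

Lin and Martin prove two intermediate results that are stronger than ours: an $L^1$ bound for the difference of the densities of $X_j$ and $Y_j$, and an asymptotic formula for~$V_j$. They use the latter to expand the main term about~$\frac16$. We have not reproved either one, since Theorem~\ref{main theorem} needs neither. Like their argument, ours relies on the independence in Proposition~\ref{independent prop}, and so it does not apply as it stands to triples that fail~\eqref{squares}.

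\end{document}
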